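\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\R{\mathbb R}
\newcommand\Hyp{\mathbb H}
\newcommand\trig{\mathcal T}
\newcommand\SO{\mathrm{SO}}
\newcommand\Id{\mathrm{Id}}

\begin{document}

\title[A short proof of the gimbal lock criterion]{A short proof of the gimbal lock criterion\\ for closed hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goerner's method for certifying that a closed triangulated 3-manifold is hyperbolic rests on the following theorem: if some edge equations hold exactly, and the others hold approximately and avoid ``gimbal lock'', then all hold exactly. We give a short, self-contained proof. Changing one angle at each end of an unverified edge moves its curvature across a fixed loop in the vertex link. The identity behind the theorem then follows by contracting this loop on its other side.
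\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Choosing a length for each edge of a triangulated closed 3-manifold, subject to some inequalities, turns each tetrahedron into a compact hyperbolic one. The result is a hyperbolic manifold when the \emph{edge equations} $\Theta_e=2\pi$ hold, where $\Theta_e$ is the total dihedral angle around the edge $e$.

Programs by Casson and Heard solve these equations numerically (see \cite{Heard}). To turn a numerical solution into a proof, interval methods need an invertible Jacobian, so some equations have to be left out and recovered afterwards. For ideal triangulations, the verification in \cite{HIKMOT} recovers them from linear relations \cite{NZ,Moser}. For finite triangulations, Goerner \cite{Goerner} leaves out three equations per vertex. He proves that they follow from the others if a certain interval matrix is invertible, a condition he calls avoiding gimbal lock. This is the main theorem of his paper \cite[Section~5]{Goerner}, and it underlies the computations there, including the count of hyperbolic branched double covers. Our aim is a simpler proof of this theorem, with no additional hypothesis. It is stated below as Theorem~\ref{thm:main}.

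The theorem is of interest because ideal triangulations may not suffice for closed manifolds: Futer, Purcell and Schleimer \cite{FPS} give evidence that \texttt{m007(3,1)} has no positive spun triangulation. For finite triangulations, it is also the first step in the chain of verified computations leading to the length spectrum in \cite{GHHT}.

Gimbal lock is defined through an explicit function $g$ with one variable per omitted equation, obtained by multiplying rotations along a loop in each vertex link. Goerner shows that $g$ vanishes both at $(2\pi,\dots,2\pi)$ and at the true angle sums, and that the hypothesis forces these two points to coincide. We keep this outline. The substance lies in the second zero. To obtain it, Goerner builds a $\mathrm{PGL}_2(\mathbb C)$-cocycle on a 3-complex of doubly truncated simplices and prisms and restricts it to the punctured vertex links. He then forms a new loop by splicing in the boundary of every puncture, and homotopes it onto a standard system of arcs and circles.

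We change the rotations and leave the loop alone. The loop bounds a disk, all the curvature of the link lies outside that disk, and each face that may be curved shares an edge with the loop. Altering the angle on that edge pushes the curvature inside. The altered product along the loop is the one that defines $g$ at the true angle sums, and it is trivial because the outside is now flat (Section~\ref{sec:main}). The argument needs one relation for a spherical triangle (Section~\ref{sec:labelings}) and the fact that a sphere minus a point is simply connected (Section~\ref{sec:sphere}).

The ingredients have a history. A relation among the rotations about the edges at a vertex is known in Regge calculus as the Bianchi identity \cite{Regge,HK}. Lemma~\ref{lem:twoSides} is a form of the well-known fact that a connection on a sphere which is flat on all faces but one is flat, see for example \cite{Izosimov}. Moving curvature to a neighboring face by changing one edge is a familiar device in lattice gauge theory, compare \cite{Kitaev}. Our contribution is the observation that the variables of $g$ perform exactly this move.

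\section{Hyperbolic structures and vertex links}\label{sec:links}

Throughout, $\trig$ is a finite triangulation of a closed oriented 3-manifold, with edge set $E$ and $o$ vertices. It need not be simplicial; for instance, an edge may have both ends at the same vertex. We fix edge lengths $l_e>0$, or equivalently the parameters $\nu_e=-\cosh l_e$ of \cite{Goerner}. We assume that they are \emph{realized}, meaning that the six lengths of each tetrahedron are those of a non-degenerate compact tetrahedron in $\Hyp^3$.

The unit vectors pointing into a tetrahedron at one of its vertices form a spherical triangle. Its angles are dihedral angles of the tetrahedron, and its side lengths are face angles. The triangles at a vertex $v$ of $\trig$ glue up to a topological 2-sphere, the \emph{link} of $v$. Each end at $v$ of an edge $e$ gives a vertex of the link, with cone angle $\Theta_e$.

The next lemma is standard (compare \cite[Lemma~2.4]{Heard}).

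\begin{lemma}\label{lem:structure}
If $\Theta_e=2\pi$ for all $e\in E$, then the tetrahedra form a hyperbolic structure on $\trig$.
\end{lemma}

\begin{proof}
Paired faces have the same side lengths and are glued by isometries, and the wedges around each edge close up. So the glued space is locally isometric to $\Hyp^3$ away from the vertices. Each link is a closed simply connected surface of curvature $1$ without cone points, hence is the unit sphere. A small neighborhood of a vertex is the cone over its link with metric $dr^2+\sinh^2(r)\,ds^2$, hence is a ball in $\Hyp^3$.
\end{proof}

Now cut three small corners off each triangle in the link of $v$. What remains of a triangle is a \emph{hexagon}. The corners around an end of $e$ together form a polygon, which we call a \emph{cap of $e$}. The hexagons and caps are the faces of a decomposition $L_v$ of the sphere, and distinct caps are disjoint. As in \cite{Goerner}, an edge of $L_v$ with hexagons on both sides is a \emph{$\beta$-edge}, and an edge between a hexagon and a cap is a \emph{$\gamma$-edge}. Every vertex of $L_v$ lies on a cap and is trivalent: it meets two ends of sides of that cap and one end of a $\beta$-edge.

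\section{Labelings}\label{sec:labelings}

\begin{definition}
A \emph{labeling} of a surface decomposed into polygons assigns a matrix in $\SO_3$ to each oriented edge, with inverse matrices for opposite orientations. The \emph{holonomy} of an edge loop is the product of its labels, written from right to left. A face is \emph{flat} if its boundary has holonomy $\Id$.
\end{definition}

Orient $L_v$ and put
\[
R_\theta=\begin{pmatrix}\cos\theta&-\sin\theta&0\\ \sin\theta&\cos\theta&0\\0&0&1\end{pmatrix},
\qquad
B_\eta=\begin{pmatrix}-\cos\eta&0&\sin\eta\\0&-1&0\\ \sin\eta&0&\cos\eta\end{pmatrix}.
\]
The matrix $B_\eta$ is the half-turn exchanging $(0,0,1)$ and $(\sin\eta,0,\cos\eta)$.

\begin{definition}\label{def:natural}
The \emph{natural labeling} $\lambda$ of $L_v$ is as follows. A $\beta$-edge lying in a triangle side of length $\eta$ has label $B_\eta$ in both directions. A $\gamma$-edge cutting off a corner of angle $\theta$ has label $R_\theta$ when the cap is on its left, and $R_{-\theta}$ when the cap is on its right.
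\end{definition}

These are the $\SO_3$-matrices of \cite[Section~3]{Goerner} when $L_v$ is oriented as in \cite[Section~5]{Goerner}. Our argument works for either orientation.

\begin{lemma}\label{lem:faces}
For the natural labeling, every hexagon is flat, and the positively oriented boundary of a cap of $e$ has holonomy $R_{\Theta_e}$.
\end{lemma}

\begin{proof}
The claim about caps holds because their angles add up to $\Theta_e$.

Given a hexagon, let $a,b,c$ be the corners of its triangle, and write $xy$ for the vertex of the hexagon near the corner $x$ on the side leading to $y$. Name the corners so that the positively oriented boundary is
\[
ab\to ac\to ca\to cb\to bc\to ba\to ab.
\]
Place the triangle isometrically in the unit sphere, reflecting it if necessary so that $\det(a,b,c)>0$. Let $F_{xy}\in\SO_3$ take $x$ to the north pole and $y$ to longitude $0$. Then $F_{yx}=B_\eta F_{xy}$, where $\eta$ is the distance from $x$ to $y$. If $(x,y,z)$ is a cyclic permutation of $(a,b,c)$ and $\theta$ is the angle at $x$, then $F_{xy}z$ has longitude $\theta$, so $F_{xz}=R_{-\theta}F_{xy}$. Thus each step $p\to q$ of the boundary has label $F_qF_p^{-1}$, and the product telescopes.
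\end{proof}

The $F_{xy}$ are Goerner's ``standard positions'' of a tetrahedron, seen in the tangent sphere at one vertex.

\section{Holonomy on genus 0 surfaces}\label{sec:sphere}

Let $L$ be an oriented 2-sphere decomposed into polygons.

\begin{definition}\label{def:disk}
Let $\phi$ be a continuous map from the closed unit disk to $L$ which is an orientation-preserving embedding on the interior and an edge loop on the boundary. We call the image $U$ of the interior a \emph{disk in $L$}, and denote the loop by $\partial U$.
\end{definition}

In other words, $U$ is a component of the complement of the loop, and the loop walks once around $U$, keeping $U$ on its left. Every face lies either inside or outside $U$. The loop may touch itself, but it runs along an edge twice only if $U$ lies on both sides of that edge.

\begin{lemma}\label{lem:twoSides}
Consider any labeling of $L$ and a disk $U$ in $L$. If all faces inside $U$ are flat, or if all faces outside $U$ are flat, then $\partial U$ has holonomy $\Id$.
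\end{lemma}

\begin{proof}
Let $X$ be the union of the 1-skeleton and the flat faces. By van Kampen's theorem, an edge loop that contracts in $X$ has holonomy $\Id$. In the first case, $\phi$ contracts $\partial U$ in $X$. In the second case, $\partial U$ contracts in the plane $L\setminus\{\phi(0)\}$, and the radial projection $\phi(z)\mapsto\phi(z/|z|)$ retracts this plane onto $L\setminus U\subset X$, fixing $\partial U$.
\end{proof}

\section{Redundant edge equations on triangulations}\label{sec:main}

Fix a partition $E=E^\sim\sqcup E^=$, and call the caps of the edges in $E^\sim$ \emph{marked}. The next two definitions are those of \cite[Sections~4 and~5]{Goerner}.

\begin{definition}\label{def:loop}
A \emph{gimbal loop} at $v$ is a word $\Gamma_v$ of the following form. Take a disk $U$ in $L_v$ with all marked caps outside it, and list the oriented edges of $\partial U$ from right to left. For each marked cap $P$ of $L_v$, insert the letter $P$ once, directly after (in the cyclic order) an edge that ends at a vertex of $P$.
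\end{definition}

\begin{definition}\label{def:function}
Fix a gimbal loop at each vertex. For $T\in\R^{E^\sim}$, let $m_v(T)\in\SO_3$ be the product obtained from $\Gamma_v$ by substituting the natural label for each edge and $R_{T_e}$ for each cap of $e\in E^\sim$. The \emph{gimbal function} $g\colon\R^{E^\sim}\to\R^{3o}$ lists the three entries above the diagonal of every $m_v(T)$.

For a box $K\subset\R^{E^\sim}$, that is, a product of intervals, let $[Dg(K)]$ be the smallest closed box of matrices containing the Jacobians $Dg(T)$ for all $T\in K$. Then $K$ \emph{avoids gimbal lock} if every matrix in $[Dg(K)]$ has trivial kernel.
\end{definition}

Goerner's theorem has $|E^\sim|=3o$, in which case the condition says that these matrices are invertible. The size of $E^\sim$ plays no role in the proof. We write
\[
\tau=(2\pi,\dots,2\pi)\in\R^{E^\sim}\qquad\text{and}\qquad\Theta=(\Theta_e)_{e\in E^\sim}.
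\]

\begin{theorem}[Goerner]\label{thm:main}
Let $\trig$ be equipped with realized edge lengths, a partition $E=E^\sim\sqcup E^=$, and a gimbal loop at each vertex. Suppose that
\begin{enumerate}
\item $\Theta_e=2\pi$ for all $e\in E^=$, and
\item some box $K$ avoiding gimbal lock contains both $\tau$ and $\Theta$.
\end{enumerate}
Then $\Theta_e=2\pi$ for all $e\in E$, and the edge lengths define a hyperbolic structure on $\trig$.
\end{theorem}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[black!12] (126:2.4) -- (126:1) -- (54:1) -- (54:2.4) -- cycle;
\draw (54:1) -- (126:1) -- (198:1) -- (270:1) -- (342:1) -- cycle;
\foreach \a in {198,270,342} {\draw (\a:1) -- (\a:1.6);}
\draw[very thick,->] (126:2.4) -- (126:1) -- (54:1) -- (54:2.4);
\fill (54:1) circle (2.5pt);
\node at (0,-0.05) {$P$};
\node at (0,1.05) {$c_P$};
\node at (0,1.65) {$U$};
\end{tikzpicture}
\caption{The letter $P$ is inserted at the dot. Changing the label of $c_P$ affects only $P$ and a hexagon inside $U$.}\label{fig:cap}
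\end{figure}

\begin{proof}
Fix a vertex $v$, and let $U$ be the disk of $\Gamma_v$. By Lemma~\ref{lem:faces} and (1), every face of $L_v$ other than the marked caps is flat for $\lambda$.

Let $P$ be a marked cap of $L_v$, belonging to $e\in E^\sim$. The letter $P$ stands between two consecutive edges of $\partial U$ that meet at a vertex of $P$. They cannot both be the $\beta$-edge at that vertex, since a loop turning back there would have all three corners on its left, including the corner of $P$. So one of them is a side $c_P$ of $P$ (Figure~\ref{fig:cap}). As $P$ lies outside $U$, the loop runs along $c_P$ exactly once, with $P$ on its right and a hexagon inside $U$ on its left.

Define a labeling $\lambda_T$ by replacing the angle $\theta$ of each $c_P$ by $\theta-T_e$ in Definition~\ref{def:natural}. On $c_P$, the loop now reads
\[
R_{T_e-\theta}=R_{T_e}R_{-\theta}=R_{-\theta}R_{T_e},
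\]
which is what the adjacent letters $c_P$ and $P$ contribute to $m_v(T)$, in either order. Hence $m_v(T)$ is the holonomy of $\partial U$ for $\lambda_T$, up to a cyclic permutation of the factors, which only conjugates the product. We apply Lemma~\ref{lem:twoSides} once on each side.
\begin{itemize}
\item For $T=\tau$, we have $\lambda_T=\lambda$, so all faces \emph{inside} $U$ are flat. Thus $m_v(\tau)=\Id$.
\item For $T=\Theta$, a marked cap has holonomy $R_{\Theta_e-T_e}=\Id$, and the other faces outside $U$ keep their natural labels. So all faces \emph{outside} $U$ are flat. Thus $m_v(\Theta)=\Id$.
\end{itemize}

This holds at every vertex, and therefore
\[
0=g(\Theta)-g(\tau)=A\,(\Theta-\tau),\qquad\text{where}\quad A=\int_0^1Dg\bigl(\tau+s(\Theta-\tau)\bigr)\,ds.
\]
The segment from $\tau$ to $\Theta$ lies in $K$, so the average $A$ lies in the closed convex set $[Dg(K)]$ and has trivial kernel. Hence $\Theta=\tau$, and Lemma~\ref{lem:structure} gives the hyperbolic structure.
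\end{proof}

\begin{example}
The two zeros of $g$ can be seen directly for the double of a hyperbolic tetrahedron, with $E^\sim=E$. Each $L_v$ has two hexagons and three caps. Take $U$ to be one hexagon, and number the angles $\theta_i$ and sides $\eta_i$ of its triangle along $\partial U$. Then
\[
m_v(T)=B_{\eta_3}R_{T_3-\theta_3}\,B_{\eta_2}R_{T_2-\theta_2}\,B_{\eta_1}R_{T_1-\theta_1}.
\]
For $T_i=2\pi$, this is the holonomy of the hexagon $U$. The true angle sums $T_i=2\theta_i$ turn each $R_{-\theta_i}$ into $R_{\theta_i}$, which conjugates the product by $\mathrm{diag}(1,-1,1)$. The result is the relation for the mirror image of $U$, the hexagon outside. Since $2\theta_i<2\pi$, no box containing both zeros avoids gimbal lock.
\end{example}

\section{Discussion}

We have changed neither the function $g$ nor the class of gimbal loops, which includes loops that touch themselves. So Theorem~\ref{thm:main} justifies the last step of the algorithm in \cite[Section~7]{Goerner} as it stands.

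The proof treats the marked caps independently, with one change of label for each. This is why it needs no standard form for the punctured sphere, and never compares the order of the letters in $\Gamma_v$ with the order of a system of arcs. It also never leaves the vertex links, so it needs no 3-dimensional cell complex and no representation in $\mathrm{PGL}_2(\mathbb C)$.

In particular, hyperbolic geometry enters only through Lemma~\ref{lem:structure}. Replacing $\sinh r$ there by $r$ or $\sin r$ proves Theorem~\ref{thm:main} for Euclidean or spherical tetrahedra and structures, an extension anticipated in the introduction of \cite{Goerner}.

\end{document}
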